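\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\Le}{\mathcal L}
\newcommand{\leray}{\mathcal P}
\newcommand{\lpv}{L_{pv}}
\newcommand{\wt}{\widetilde}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\NF}{\mathcal N^{\mathrm{FFF}}}
\newcommand{\NS}{\mathcal N^{\mathrm{FFS}}}
\newcommand{\nm}{\nu_{\min}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sconv}{\sum_{k+m+n=0}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Global bounds for the near resonant Boussinesq system]{A short proof of the global bounds for the near resonant rotating stratified Boussinesq system on a 3-torus}
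\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Sakellaris proved global $H^1$ bounds, for data of any size, for a near resonant approximation of the rotating stratified Boussinesq system on a three-dimensional torus. We give a short, self-contained proof of their theorem, with the same bandwidths and the same conclusions. Fast interactions are counted in the plane of the triad, where a change of variables maps the near resonant set into a circular annulus. This removes the elliptic integrals and the case analysis of the original proof. The smallness of the mixed interaction coefficients is read off from Ertel's potential vorticity identity, and the convolution sums are estimated by the Cauchy--Schwarz inequality alone.
\end{abstract}
\maketitle

\section{Introduction}

Fix $L_1,L_2>0$ and let $\T$ be the flat torus with periods $2\pi L_1$, $2\pi L_2$, $2\pi$. The rotating stratified Boussinesq system for a velocity $u$ and a density deviation $\rho$ on $\T$ is
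\begin{equation}\label{bous}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_1\Delta u+\Omega\, e_3\times u-N\rho\, e_3=-\nabla p,\\
\partial_t\rho+u\cdot\nabla\rho-\nu_2\Delta\rho+Nu_3=0,\\
\nabla\cdot u=0.
\end{cases}
\end{equation}
The constants $\nu_1,\nu_2,\Omega,N$ are positive, and we assume $\eta:=\Omega/N\neq1$. Put $U=(u,\rho)$, $\boldsymbol\nu=\operatorname{diag}(\nu_1,\nu_1,\nu_1,\nu_2)$ and $\nm=\min\{\nu_1,\nu_2\}$. If $\leray$ is the Leray projection, acting on the first three components, then \eqref{bous} becomes $\partial_tU+B(U,U)-\leray\boldsymbol\nu\Delta U=N\Le U$, where
\[
B(U,V)=\leray(u\cdot\nabla V),\qquad \Le U=\leray\big(-\eta\, e_3\times u+\rho\, e_3,\,-u_3\big).
\]
We call a four-component field \emph{admissible} if it is real, has zero mean and has a divergence-free velocity.

The wavevectors of such fields lie in $\Lambda:=(L_1^{-1}\Z\times L_2^{-1}\Z\times\Z)\setminus\{0\}$. On the three-dimensional space of divergence-free modes with wavevector $k\in\Lambda$, the operator $\Le$ is skew-Hermitian with eigenvalues $\ri\sigma\omega_k$, $\sigma\in\{0,\pm\}$, where
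\[
\omega_k=\omega(k),\qquad \omega(\xi):=\frac{\sqrt{\xi_1^2+\xi_2^2+\eta^2\xi_3^2}}{|\xi|}\in\big[\min\{1,\eta\},\max\{1,\eta\}\big];
\]
see \cite{EM}. Let $r_k^\sigma e^{\ri k\cdot x}$ be a corresponding eigenmode with $|r_k^\sigma|=1$, and let $P_k^\sigma$ be the orthogonal projection onto it. The \emph{slow} and \emph{fast} parts of $U$ are $U_s=\sum_kP_k^0U$ and $U_f=U-U_s$.

Cheng and Sakellaris \cite{CS} introduced an approximation of \eqref{bous} that retains nearly resonant interactions, and proved that its solutions obey global bounds. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The near resonant approximation}
We recall the model of \cite{CS}. A \emph{triad} is a triple $(k,m,n)\in\Lambda^3$ with $k+m+n=0$. The \emph{bandwidths} $\delta,\delta^*$ are functions of $\max\{|k|,|m|,|n|\}$ with values in $[0,\frac12\min\{1,\eta\})$. They define the sets of triads
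\[
\NF=\Big\{\min_{\pm,\pm}|\omega_k\pm\omega_m\pm\omega_n|\le\delta\Big\},\qquad \NS=\big\{|\omega_k-\omega_m|\le\delta^*\big\}.
\]
The letters F and S stand for fast and slow, and refer in order to the two inputs and the output of an interaction. The restricted bilinearity is
\begin{equation}\label{Bt}
\wt B(U,V)=\sconv\ \sum_{\vec\sigma\in\{0,\pm\}^3}\chi^{\vec\sigma}_{kmn}\,P_{-n}^{-\sigma_3}B\big(P_k^{\sigma_1}U,P_m^{\sigma_2}V\big),
\end{equation}
where
\begin{equation}\label{chi}
\chi^{\vec\sigma}_{kmn}=
\begin{cases}
1,&\vec\sigma=(0,0,0)\quad\text{(SSS)},\\
1,&\sigma_1=0,\ \sigma_2\sigma_3\ne0\quad\text{(SFF)},\\
\ind_{\NF}(k,m,n),&\sigma_1\sigma_2\sigma_3\neq0\quad\text{(FFF)},\\
\ind_{\NS}(k,m,n),&\vec\sigma=(\pm,\mp,0)\quad\text{(FFS)},\\
\ind_{\NS}(k,n,m),&\vec\sigma=(\pm,0,\mp)\quad\text{(FSF)},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The dissipation is replaced by its diagonal part,
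\[
\wt A=\sum_{k,\sigma}\nu_k^\sigma|k|^2P_k^\sigma,\qquad \nu_k^\sigma:=\boldsymbol\nu r_k^\sigma\cdot\overline{r_k^\sigma}\ge\nm .
\]
The approximate system is
\begin{equation}\label{NR}
\partial_tU+\wt B(U,U)+\wt AU=N\Le U.
\end{equation}
As in \cite{CS}, a solution on $[0,T]$ is a strong solution, that is, an admissible field in $C([0,T];H^1)\cap L^2(0,T;H^2)$ satisfying \eqref{NR}.

\subsection{Main results}
Throughout the paper we assume that, for some constants $C_\delta,C_{\delta^*}$,
\begin{equation}\label{band}
\delta\le C_\delta\max\{|k|,|m|,|n|\}^{-1},\qquad \delta^*\le C_{\delta^*}\max\{|k|,|m|,|n|\}^{-6/5}.
\end{equation}
The following is \cite[Theorem 1]{CS}, with the constant $C_2$ made explicit.

\begin{theorem}\label{main}
There is a constant $C_1=C_1(\eta,\T,C_\delta,C_{\delta^*})$ with the following property. Let $\nu_1,\nu_2,T>0$, let $U$ solve \eqref{NR} on $[0,T]$, and put
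\[
E=\nm^{-1}\|U(0)\|_{L^2}^2+\|U_s(0)\|_{H^1},\qquad C_2=\exp\Big(C_1\nm^{-2}\big(\|U(0)\|_{L^2}^2+E^2\big)\Big).
\]
Then
\begin{align}
\|U_s(T)\|_{H^1}^2+2\nm\int_0^T\|U_s\|_{H^2}^2\rd t&\le C_1E^2,\label{slow}\\
\|U_f(T)\|_{H^1}^2+\nm\int_0^T\|U_f\|_{H^2}^2\rd t&\le C_2\|U_f(0)\|_{H^1}^2.\label{fast}
\end{align}
\end{theorem}

Theorem \ref{main} follows by the energy method from two estimates. The first concerns the purely fast interactions.

\begin{theorem}\label{fffT}
Every admissible $U\in H^2$ satisfies
\[
|\ip{\wt B(U_f,U_f),\Delta U_f}|\lesssim\|U_f\|_{H^1}^2\|U_f\|_{H^2}.
\]
\end{theorem}

The second concerns the linear potential vorticity $\lpv U:=\partial_1u_2-\partial_2u_1+\eta\,\partial_3\rho$.

\begin{theorem}\label{ffsT}
Every admissible $U\in H^2$ satisfies, with $Q=\lpv U$,
\[
|\ip{\lpv\wt B(U,U),Q}|\lesssim\|U_f\|_{H^1}^2\|Q\|_{L^2}.
\]
\end{theorem}

Both estimates, and the order in which they are used, are taken from \cite{CS}. The proofs differ in three ways.

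The main difference is in the counting of FFF triads. In \cite{CS}, lattice sums are compared with volumes by bounding the number of roots of polynomials of degree ten. The volumes are reduced to elliptic integrals, which are estimated with the results of \cite{CSns} and then integrated separately for the possible orderings of the frequencies, in each of the regimes $\eta>1$ and $\eta<1$. We label the triad by frequency first, which leaves the single condition $\omega_k-\omega_m\approx\omega_n$. We then use as coordinates the plane of the triad and the directions of $k$ and $m$ in that plane. In each plane the condition describes a circular annulus, up to a change of variables whose Jacobian is bounded below. The passage from volumes to lattice points is made by putting a small ball around each point.

Second, the computation of the FFS coefficients from explicit eigenvectors is replaced by one differential identity, which also gives the SSS cancellation.

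Third, the two Littlewood--Paley convolution lemmas of \cite{CS} are replaced by the Cauchy--Schwarz inequality. The FSF terms turn out to need no counting, and no fractional product estimates are used.

We do not treat the error estimates of \cite{CS}, which are a separate result.

\subsection{Related work}
The limit of \eqref{bous} for large $N$ and $\Omega$, in which only exact resonances survive, was studied by Embid and Majda \cite{EM} and by Babin, Mahalov and Nicolaenko \cite{BMNb}. The idea that a sparse set of triads gives estimates of two-dimensional strength goes back to \cite{BMNr}. Cheng and Sakellaris extended it to near resonances, for the rotating Navier--Stokes equations in \cite{CSns} and for \eqref{bous} in \cite{CS}. We know of no proof of Theorem \ref{main} other than theirs.

Several of our tools are standard. Lemma \ref{csL} is the usual Cauchy--Schwarz bound for weighted convolutions; see \cite{Tao}. Counting lattice points by disjoint neighbourhoods goes back to Gauss, and the two-angle coordinates in Lemma \ref{volL} are classical. Lemma \ref{ertel} is the quadratic part of Ertel's theorem \cite{Er}. Its bearing on the forcing of slow modes by waves is familiar in fluid dynamics \cite{Ba,OGW,WY}. The factorization of the FFS coefficients away from resonance is in \cite[Appendix C]{CS}, which builds on \cite{Ow}.

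Critical points of the phase govern the size of a near resonant set \cite{SE}. For flows in a vertical plane, Shavit, B\"uhler and Shatah \cite[Section 3.2.1]{SBS} observed that the only possible critical point on the resonant set has a definite Hessian. Lemma \ref{planeL} can be viewed as a quantitative version of this observation, uniform over all planes.

Section \ref{notS} fixes notation, and Section \ref{preS} contains the algebraic identities. The convolution estimate is in Section \ref{convS} and the counting is in Section \ref{countS}. The three theorems are proved in Section \ref{proofS}.

\section{Notation}\label{notS}
We write $U=\sum_{k\in\Lambda}U_ke^{\ri k\cdot x}$ and $P_k^\sigma U=U_k^\sigma e^{\ri k\cdot x}$, so that $U_k^\sigma\in\mathbb C^4$. Our $k$ is the vector denoted by $\check k$ in \cite{CS}. The velocities of $U$ and $V$ are $u$ and $v$, and their fourth components are $\rho_U$ and $\rho_V$. The dot product is bilinear. The measure on $\T$ is normalized, so that
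\[
\ip{U,V}=\sum_kU_k\cdot\overline{V_k},\qquad\|U\|_{H^\ell}^2=\sum_k|k|^{2\ell}|U_k|^2 .
\]
Sums over $k+m+n=0$ run over all triads.

The constants $C$, and those implied by $\lesssim$, depend only on $\eta,L_1,L_2,C_\delta,C_{\delta^*}$. They are locally bounded functions of these parameters for $\eta\ne1$. They can therefore be replaced by smooth majorants, in keeping with the convention of \cite{CS}.

\section{Preliminaries}\label{preS}

\subsection{The linear operator and the potential vorticity}
The real vector $e_k^0=(-k_2,k_1,0,\eta k_3)$ has length $\omega_k|k|$. It spans the slow eigenspace, because
\[
-\eta\, e_3\times(-k_2,k_1,0)+\eta k_3e_3=\eta k
\]
is removed by $\leray$. The Fourier coefficients of $Q=\lpv U$ are $Q_k=\ri\, e_k^0\cdot U_k$. Hence $\lpv$ annihilates fast fields, in particular $\Le U$, and
\begin{equation}\label{equiv}
|Q_k|=\omega_k|k||U_k^0|,\qquad\text{so that}\qquad\|Q\|_{H^\ell}\lesssim\|U_s\|_{H^{\ell+1}}\lesssim\|Q\|_{H^\ell}.
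\end{equation}
(The formula for $Q$ in \cite{CS} has the opposite sign in front of $\eta$. This corresponds to replacing $\rho$ by $-\rho$ and affects no norm.)

Define the symmetric bilinear form
\[
\Gamma(U,V)=\curl u\cdot\nabla\rho_V+\curl v\cdot\nabla\rho_U .
\]

\begin{lemma}\label{ertel}
For smooth, possibly complex, divergence-free fields $U,V$,
\begin{align}
\lpv B(U,U)&=u\cdot\nabla\lpv U+\Gamma(\Le U,U),\label{ert1}\\
\lpv\big[B(U,V)+B(V,U)\big]&=u\cdot\nabla\lpv V+v\cdot\nabla\lpv U+\Gamma(\Le U,V)+\Gamma(U,\Le V).\label{ert2}
\end{align}
\end{lemma}

\begin{proof}
Let $U=(u,\rho)$ and $\zeta=\curl u$. Since $\lpv\leray=\lpv$ and $\curl(u\cdot\nabla u)=u\cdot\nabla\zeta-\zeta\cdot\nabla u$, we have
\[
\lpv B(U,U)=u\cdot\nabla\lpv U-\zeta\cdot\nabla u_3+\eta\,\partial_3u\cdot\nabla\rho .
\]
The velocity of $\Le U$ has curl $\eta\,\partial_3u+\nabla\rho\times e_3$, and the fourth component of $\Le U$ is $-u_3$. Thus $\Gamma(\Le U,U)=\eta\,\partial_3u\cdot\nabla\rho-\zeta\cdot\nabla u_3$. This proves \eqref{ert1}, and \eqref{ert2} is its polarization.
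\end{proof}

\subsection{The restricted bilinear operator}
Since $\Le$ is real, we have $\overline{U_k^\sigma}=U_{-k}^{-\sigma}$ for real $U$. The weight \eqref{chi} is unchanged when $k,m,n,\vec\sigma$ all change sign, so $\wt B$ preserves admissibility. For admissible $U\in H^2$, $V\in H^1$ and $W\in L^2$, the definition \eqref{Bt} gives
\begin{equation}\label{tri}
\ip{\wt B(U,V),W}=\ri\sconv\sum_{\vec\sigma}\chi^{\vec\sigma}_{kmn}\,(u_k^{\sigma_1}\cdot m)\,(V_m^{\sigma_2}\cdot W_n^{\sigma_3}).
\end{equation}
The sum converges absolutely because $\sum_k|U_k|\lesssim\|U\|_{H^2}$.

The weight \eqref{chi} is also unchanged when $(m,\sigma_2)$ and $(n,\sigma_3)$ are exchanged. The factor $u_k^{\sigma_1}\cdot m$ changes sign under this exchange, because $u_k^{\sigma_1}\cdot k=0$. Therefore
\begin{equation}\label{skew}
\ip{\wt B(U,V),V}=0 .
\end{equation}
Finally, \eqref{chi} shows that
\begin{equation}\label{types}
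\wt B(U_s,U_s)=\big(B(U_s,U_s)\big)_s,\qquad\text{while $\wt B(U_s,U_f)$ and $\wt B(U_f,U_s)$ are fast.}
\end{equation}

\section{Restricted convolution}\label{convS}

\begin{lemma}\label{csL}
Let $K$ be a nonnegative function of triads, extended by zero, and let $a,b,c$ be nonnegative sequences on $\Lambda$. Then
\[
\sconv K(k,m,n)\,a_kb_mc_n\le\|a\|_{\ell^2}\|b\|_{\ell^2}\Big(\sum_nc_n^2\sum_kK(k,-k-n,n)^2\Big)^{1/2}.
\]
The same holds with the roles of $k,m,n$ permuted.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to the two factors $a_kb_m$ and $Kc_n$.
\end{proof}

\begin{corollary}\label{prodC}
For admissible $U,V\in H^2$,
\[
\|\wt B(U,V)\|_{L^2}\lesssim\min\big\{\|U\|_{H^2}\|V\|_{H^1},\ \|U\|_{H^1}\|V\|_{H^2}\big\}.
\]
\end{corollary}

\begin{proof}
By \eqref{tri}, $|\ip{\wt B(U,V),W}|\lesssim\sconv|U_k|\,|m||V_m|\,|W_n|$. Apply Lemma \ref{csL} with $K=|k|^{-2}$ for the first bound and with $K=|k|^{-1}|m|^{-1}$ for the second. In both cases $\sum_kK^2\le\sum_{k\in\Lambda}|k|^{-4}<\infty$ for every $n$.
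\end{proof}

\section{Counting near resonant interactions}\label{countS}

Let $d=\frac12\min\{1,L_1^{-1},L_2^{-1}\}$, and let $D_k\subset\R^3$ be the open ball of radius $d$ about $k\in\Lambda$. These balls are disjoint, and $|k|\ge2d$. For $\xi\in D_k$ we have $\big|\xi/|\xi|-k/|k|\big|\le2d/|k|\le1/|k|$. Writing $\mu(\xi)=|\xi_3|/|\xi|$, we obtain
\begin{equation}\label{ball}
|\xi|\le\tfrac32|k|,\qquad|\mu(\xi)-\mu(k)|\le\frac1{|k|},\qquad|\omega(\xi)-\omega_k|\le\frac{\max\{1,\eta\}}{|k|}\qquad(\xi\in D_k).
\end{equation}
In this section $R$ ranges over the dyadic numbers $2d,4d,8d,\dots$

\subsection{Counting mixed interactions}

\begin{lemma}\label{mixL}
For $m\in\Lambda$ and $\gamma\ge0$,
\[
\#\{k\in\Lambda:\ |k|\le|m|,\ |\omega_k-\omega_m|\le\gamma\}\lesssim\sqrt\gamma\,|m|^3+|m|^2 .
\]
\end{lemma}

\begin{proof}
Since $\omega^2=1+(\eta^2-1)\mu^2$ and $\mu\ge0$, every $k$ in the set satisfies
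\[
|\mu(k)-\mu(m)|^2\le|\mu(k)^2-\mu(m)^2|\lesssim\gamma .
\]
If $R\le|k|<2R$, then by \eqref{ball}
\[
D_k\subset\{\xi:\ |\xi|\le3R,\ |\mu(\xi)-\mu(m)|\le C\sqrt\gamma+R^{-1}\}.
\]
In spherical coordinates, this region has volume $\lesssim R^3(\sqrt\gamma+R^{-1})$. The same bound therefore holds for the number of such $k$. Now sum over $R\le|m|$.
\end{proof}

\subsection{The volume estimate for FFF interactions}
We begin with the estimate in a single plane.

\begin{lemma}\label{planeL}
Let $g(\theta)=(g_+^2\cos^2\theta+g_-^2\sin^2\theta)^{1/2}$ with $g_+\ge g_->0$. For $\lambda,\varepsilon>0$, the set
\[
S=\{(\alpha,\beta)\in(0,\tfrac\pi2)^2:\ |g(\alpha)-g(\beta)-\lambda|\le\varepsilon\}
\]
has area at most $2\pi\varepsilon/\lambda$.
\end{lemma}

\begin{proof}
If $\varepsilon\ge\lambda/2$, the bound exceeds the area of the square. Otherwise $g(\alpha)-g(\beta)>\lambda/2$ on $S$, so we may assume $g_+>g_-$. Then $g$ is strictly decreasing on $(0,\frac\pi2)$, and
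\[
s=\sqrt{g_+-g(\alpha)},\qquad t=\sqrt{g(\beta)-g_-}
\]
are smooth coordinates on the open square. On $S$, the quantity
\[
s^2+t^2=g_+-g_--\big(g(\alpha)-g(\beta)\big)
\]
lies in a fixed interval of length $2\varepsilon$. The image of $S$ thus lies in a quarter of an annulus, of area at most $\pi\varepsilon/2$.

It remains to bound the Jacobian. Differentiating $g^2$ gives
\[
(g')^2=\frac{(g_+^2-g^2)(g^2-g_-^2)}{g^2}\ge2(g_+-g)(g-g_-).
\]
Hence, on $S$,
\[
\Big(\frac{\mathrm ds}{\mathrm d\alpha}\Big)^2\ge\frac{g(\alpha)-g_-}2\ge\frac\lambda4,\qquad
\Big(\frac{\mathrm dt}{\mathrm d\beta}\Big)^2\ge\frac{g_+-g(\beta)}2\ge\frac\lambda4 .
\]
The Jacobian is at least $\lambda/4$ in absolute value, and the lemma follows.
\end{proof}

\begin{lemma}\label{volL}
For $n\in\R^3\setminus\{0\}$ and $\lambda,\varepsilon>0$,
\[
\int_{\{|\omega(\xi)-\omega(\xi+n)-\lambda|\le\varepsilon\}}\frac{\mathrm d\xi}{|\xi|^2|\xi+n|^2}\le\frac{16\pi^2\varepsilon}{\lambda|n|}.
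\]
\end{lemma}

\begin{proof}
Use cylindrical coordinates about $\hat n=n/|n|$. Thus $\xi=z\hat n+he_\psi$, where $h>0$ and $e_\psi\perp n$ is the unit vector of azimuth $\psi\in[0,2\pi)$. Let $\alpha,\beta\in(0,\pi)$ be the angles that $\xi$ and $\xi+n$ make with $n$, so that
\[
\cot\alpha=\frac zh,\qquad\cot\beta=\frac{z+|n|}h .
\]
The map $(z,h)\mapsto(\alpha,\beta)$ is injective, and
\[
\mathrm d\alpha=\frac{z\rd h-h\rd z}{|\xi|^2},\qquad\mathrm d\beta=\frac{(z+|n|)\rd h-h\rd z}{|\xi+n|^2}.
\]
Its Jacobian has absolute value $h|n|\,|\xi|^{-2}|\xi+n|^{-2}$. Since $\mathrm d\xi=h\rd z\rd h\rd\psi$, we obtain
\begin{equation}\label{jac}
\frac{\mathrm d\xi}{|\xi|^2|\xi+n|^2}=\frac{\mathrm d\alpha\rd\beta\rd\psi}{|n|}.
\end{equation}

Fix $\psi$ and put $g(\theta)=\omega(\hat n\cos\theta+e_\psi\sin\theta)$. Then $\omega(\xi)=g(\alpha)$ and $\omega(\xi+n)=g(\beta)$. The function $g^2$ is a positive definite quadratic form in $(\cos\theta,\sin\theta)$. So $g$ is $\pi$-periodic, and after a shift of $\theta$ it has the form in Lemma \ref{planeL}. By periodicity and evenness, the set of $(\alpha,\beta)\in(0,\pi)^2$ with $|g(\alpha)-g(\beta)-\lambda|\le\varepsilon$ has four times the area of $S$, hence area at most $8\pi\varepsilon/\lambda$. Integrating in $\psi$ and using \eqref{jac} completes the proof.
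\end{proof}

\subsection{Counting FFF interactions}

\begin{lemma}\label{fffL}
For fixed $n\in\Lambda$ and $\gamma\ge0$, the number of triads $(k,m,n)$ with
\[
|m|\le|n|,\qquad|\omega_k-\omega_m-\omega_n|\le\gamma
\]
is at most $C(\gamma|n|^3+|n|^2)$.
\end{lemma}

\begin{proof}
Consider those triads for which $R\le\min\{|k|,|m|\}<2R$. They have $R\le|n|$ and $|k|\le2|n|$, so $|k||m|\le4R|n|$. If $\xi\in D_k$, then $\xi+n\in D_{-m}$, and \eqref{ball} gives
\[
|\xi||\xi+n|\le9R|n|,\qquad|\omega(\xi)-\omega(\xi+n)-\omega_n|\le\varepsilon:=\gamma+2\max\{1,\eta\}R^{-1}.
\]
Apply Lemma \ref{volL} with this $\varepsilon$ and with $\lambda=\omega_n\ge\min\{1,\eta\}$. Each of the disjoint balls $D_k$ contributes at least $\frac43\pi d^3(9R|n|)^{-2}$ to the integral. The number of these triads is therefore
\[
\lesssim R^2|n|^2\cdot\frac{\varepsilon}{|n|}\lesssim\gamma R^2|n|+R|n| .
\]
Now sum over $R\le|n|$.
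\end{proof}

\section{Proof of the main results}\label{proofS}

In the next two proofs we write $V=U_f$ and $a_k=|k||V_k|$, so that $\|a\|_{\ell^2}=\|U_f\|_{H^1}$.

\subsection{Proof of Theorem \ref{fffT} (FFF estimate)}
The FFF weight does not depend on the signs, so \eqref{tri} gives
\[
\ip{\wt B(V,V),\Delta V}=\ri\sum_{\NF}(v_k\cdot m)(V_m\cdot V_n)\,(k\cdot n+m\cdot n),
\]
where we used $-|n|^2=k\cdot n+m\cdot n$. The part containing $m\cdot n$ converges absolutely and changes sign when $m$ and $n$ are exchanged, so it vanishes. Hence
\[
|\ip{\wt B(V,V),\Delta V}|\le\sum_{\NF}a_ka_ma_n .
\]

The last sum is symmetric in $k,m,n$. At the cost of a factor $6$, we may restrict it to triads with $\omega_k\ge\max\{\omega_m,\omega_n\}$ and $|m|\le|n|$. For these, the three numbers $\omega_k+\omega_m+\omega_n$ and $\omega_k\pm(\omega_m-\omega_n)$ are at least $\min\{1,\eta\}>\delta$. Membership in $\NF$ therefore forces
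\[
|\omega_k-\omega_m-\omega_n|\le\delta\le C_\delta|n|^{-1}.
\]
By Lemma \ref{fffL}, each $n$ belongs to at most $C|n|^2$ such triads. Lemma \ref{csL}, with $K$ their indicator function, yields
\[
\sum_{\NF}a_ka_ma_n\lesssim\|a\|_{\ell^2}^2\Big(\sum_n|n|^2a_n^2\Big)^{1/2}=\|U_f\|_{H^1}^2\|U_f\|_{H^2}.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{ffsT} (slow output estimate)}
By \eqref{types}, and because $\lpv$ annihilates fast fields,
\[
\lpv\wt B(U,U)=\lpv B(U_s,U_s)+\lpv\wt B(V,V).
\]
Since $\Le U_s=0$, identity \eqref{ert1}, extended to $H^2$ by density, shows that the first term is $u_s\cdot\nabla Q$. This is orthogonal to $Q$.

Only FFS interactions contribute to the second term. We exchange $k$ and $m$ in those with signs $(-,+,0)$, and then use \eqref{ert2}, whose transport terms vanish on fast modes:
\begin{align*}
\lpv\wt B(V,V)&=\sum_{\NS}\lpv\big[B(P_k^+V,P_m^-V)+B(P_m^-V,P_k^+V)\big]\\
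&=\sum_{\NS}\ri(\omega_k-\omega_m)\,\Gamma(P_k^+V,P_m^-V).
\end{align*}
Here $\Gamma(P_k^+V,P_m^-V)$ is a multiple of $e^{-\ri n\cdot x}$ of modulus at most $2a_ka_m$. By the symmetry in $k$ and $m$,
\[
|\ip{\lpv\wt B(U,U),Q}|\le4\sconv K\,a_ka_m|Q_n|,\qquad K:=|\omega_k-\omega_m|\,\ind_{\NS}\,\ind_{|k|\le|m|}.
\]
Fix $m$ and let $\gamma=C_{\delta^*}|m|^{-6/5}$. By \eqref{band}, $|\omega_k-\omega_m|\le\gamma$ on $\NS$. Lemma \ref{mixL} then gives
\[
\sum_kK^2\lesssim\gamma^2\big(\sqrt\gamma\,|m|^3+|m|^2\big)\lesssim1+|m|^{-2/5}\lesssim1 .
\]
Lemma \ref{csL}, with the roles of $m$ and $n$ exchanged, bounds the sum by $C\|a\|_{\ell^2}^2\|Q\|_{L^2}$.\qed

\subsection{Proof of Theorem \ref{main} (global energy bounds)}
By Corollary \ref{prodC}, every term of \eqref{NR} belongs to $L^2(0,T;L^2)$. The energy identities below can therefore be obtained mode by mode, integrated in time and summed. The operator $N\Le$ drops out of each of them, since it is skew-Hermitian and diagonal in the eigenmodes.

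\smallskip\noindent\textbf{The $L^2$ estimate.}
Testing \eqref{NR} with $U$ and using \eqref{skew} gives
\begin{equation}\label{L2}
2\nm\int_0^T\|U\|_{H^1}^2\rd t\le\|U(0)\|_{L^2}^2 .
\end{equation}

\smallskip\noindent\textbf{The slow part.}
Apply $\lpv$ to \eqref{NR} and test with $Q$. The coefficients of $\lpv\wt AU$ are $\nu_k^0|k|^2Q_k$, so Theorem \ref{ffsT} gives
\[
\frac{\mathrm d}{\mathrm dt}\|Q\|_{L^2}^2+2\nm\|Q\|_{H^1}^2\le C\|U_f\|_{H^1}^2\|Q\|_{L^2}.
\]
Put $M=\max_{[0,T]}\|Q\|_{L^2}$. Integrating and using \eqref{L2} and \eqref{equiv}, we find, for $t\le T$,
\[
\|Q(t)\|_{L^2}^2+2\nm\int_0^t\|Q\|_{H^1}^2\rd t'\le\Big(\|Q(0)\|_{L^2}+C\nm^{-1}\|U(0)\|_{L^2}^2\Big)M\lesssim EM .
\]
Maximizing over $t$ gives $M\lesssim E$. The right side is thus $\lesssim E^2$, and \eqref{slow} follows from \eqref{equiv}.

\smallskip\noindent\textbf{The fast part.}
Test \eqref{NR} with $-\Delta U_f$. By \eqref{types}, $\wt B(U_s,U_s)$ does not contribute. We estimate $\wt B(U_f,U_f)$ by Theorem \ref{fffT}. For $\wt B(U_s,U_f)$ and $\wt B(U_f,U_s)$ we use Corollary \ref{prodC}, placing $U_s$ in $H^2$. This gives
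\[
\frac{\mathrm d}{\mathrm dt}\|U_f\|_{H^1}^2+2\nm\|U_f\|_{H^2}^2\le C\big(\|U_f\|_{H^1}+\|U_s\|_{H^2}\big)\|U_f\|_{H^1}\|U_f\|_{H^2}.
\]
By Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|U_f\|_{H^1}^2+\nm\|U_f\|_{H^2}^2\le G\,\|U_f\|_{H^1}^2,\qquad G:=C\nm^{-1}\big(\|U_f\|_{H^1}^2+\|U_s\|_{H^2}^2\big).
\]
By \eqref{L2} and \eqref{slow}, $\int_0^TG\rd t\lesssim\nm^{-2}(\|U(0)\|_{L^2}^2+E^2)$. Gr\"onwall's inequality gives \eqref{fast}, after enlarging $C_1$.\qed

\begin{remark}
Global well-posedness for admissible $H^1$ data follows in the usual way. The proof above applies unchanged to the Galerkin truncations of \eqref{NR}, because all three test functions lie in the Galerkin space. The truncated solutions are thus bounded in $L^\infty_tH^1\cap L^2_tH^2$, and their time derivatives are bounded in $L^2_tL^2$. By the Aubin--Lions lemma a subsequence converges in $L^2_tH^1$, and Corollary \ref{prodC} allows us to pass to the limit in $\wt B$. If $W$ is the difference of two solutions, one of which is $U$, then \eqref{skew}, Corollary \ref{prodC} and Young's inequality give $\frac{\mathrm d}{\mathrm dt}\|W\|_{L^2}^2\lesssim\nm^{-1}\|U\|_{H^2}^2\|W\|_{L^2}^2$. This proves uniqueness.
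\end{remark}

\end{document}
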